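\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\Gm{\mathbb{G}_m}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\def\cZ{\mathcal{Z}}
\def\cD{\mathscr{D}}
\def\rH{\mathrm{H}}
\def\dR{\mathrm{dR}}
\def\rig{\mathrm{rig}}
\def\spe{\mathrm{sp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{secnumber}[theorem]{}
\numberwithin{equation}{theorem}

\title{The Boyarsky principle for overconvergent $F$-isocrystals}
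\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Dwork's Boyarsky principle for the top cohomology of a smooth affine variety, at every prime $p$. Twist a connection, defined over a number field and carrying a Frobenius structure, by $g_1^{a_1}\cdots g_n^{a_n}$. If its top de Rham and rigid cohomology groups agree for one non-resonant exponent $a$, then they agree for all of them, and the Frobenius matrix is a $p$-adic meromorphic function of $a$ with poles on finitely many hyperplanes. For exponential sums defined over a number field, we deduce the principle unconditionally, in every degree and for almost all $p$. This gives a Gross--Koblitz formula for mixed character sums without any non-degeneracy hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gauss sums and the $p$-adic Gamma function}

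\begin{secnumber}\label{intro gamma}
Let $p$ be a prime and $\pi$ a root of $\pi^{p-1}=-p$. Let $\psi$ be the additive character of $\FF_p$ with $\psi(1)\equiv 1+\pi \bmod \pi^2$. Euler's integral for the Gamma function corresponds to the connection
\[
\nabla_a=d+\pi\,dx+a\frac{dx}{x}
\]
on $\Gm$. For $a\notin\ZZ$, its first de Rham cohomology group $\rH(a)$ is spanned by $dx/x$, and it depends rationally on $a$: the class of $x^u\,dx/x$ is $(-\pi)^{-u}(a)_u\,dx/x$. Here $(a)_u=\Gamma(a+u)/\Gamma(a)$ is the Pochhammer symbol.

For $a\in\ZZ_{(p)}\setminus\ZZ$, the space $\rH(a)$ is also a rigid cohomology group, so there is a Frobenius map $F_a:\rH(a)\to\rH(pa)$. Define $a'\in\ZZ_{(p)}$ by the condition $\mu=pa'-a\in\{0,\dots,p-1\}$, and let $a^{(j)}$ be the iterates of $a\mapsto a'$. Morita's function $\Gamma_p$, which is locally analytic on $\ZZ_p$, interpolates these Frobenius maps.
\end{secnumber}

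\begin{theorem}[Gross--Koblitz, Boyarsky \cite{GK,Bo}]\label{GK classical}
\textnormal{(i)} In the basis $dx/x$, the map $pF_{a'}^{-1}\circ x^{-\mu}:\rH(a)\to\rH(a')$ is multiplication by $\pi^{\mu}\Gamma_p(a)$.

\textnormal{(ii)} Suppose that $0<a<1$ and $(p^m-1)a\in\ZZ$, and let $\widetilde{x}$ be the Teichm\"uller lifting of $x$. Then
\[
\sum_{x\in\FF_{p^m}^{\times}}\psi(\Tr x)\,\widetilde{x}^{\,-(p^m-1)a}
=-\prod_{j=0}^{m-1}\pi^{pa^{(j+1)}-a^{(j)}}\Gamma_p(a^{(j)}).
\]
\end{theorem}

\begin{secnumber}
Dwork \cite{Dw83} proposed that (i) is an instance of a general law, the \emph{Boyarsky principle}: when cohomology depends rationally on the exponent of a multiplicative character, its Frobenius should depend on that exponent in a locally analytic way, apart from poles. He proved this for the Gauss hypergeometric function in \cite{Dw83}, and for generalized hypergeometric functions in (\cite{Dw90} 4.7.1); see also \cite{AS,DL}. These cases come with an explicit toric presentation of the cohomology.

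Loeser \cite{Lo} studied the principle by means of $\cD$-modules and $p$-adic interpolation, and his article is the closest to ours in spirit. We have not been able to consult its text, so we do not compare hypotheses with it, and we use none of its results. Later, Baldassarri and Cailotto (\cite{BC} \S~0, \S~2) gave the principle a precise form, in which the poles lie on finitely many resonance hyperplanes. They record it as an assumption, known to hold for hypergeometric functions. More recent work constructs Frobenius structures on GKZ systems for each rational exponent \cite{FLWZ,LiuZ}.
\end{secnumber}

\subsection{Generalization to arbitrary varieties}

\begin{secnumber}\label{setting}
Let $K$ be a finite extension of $\QQ_p$, with ring of integers $R$ and residue field $\FF_q$. Let $X=\Spec(A)$ be a smooth affine $R$-scheme of pure relative dimension $d$, and let $g=(g_1,\dots,g_n)$ be units of $A$. We denote by $A^{\dagger}$ the weak completion of $A$, and we fix an $R$-linear lifting $\sigma:A^\dagger\to A^\dagger$ of the $q$-th power Frobenius. Let $(M,\nabla)$ be a vector bundle with integrable connection on $X_K$. We assume that
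\begin{itemize}
\item[(a)] the data $(X_K,M,\nabla,g)$ can be defined over a number field contained in $K$;
\item[(b)] $M^{\dagger}=M\otimes_AA^{\dagger}$ is an overconvergent $F$-isocrystal, with Frobenius structure $\Phi:\sigma^*M^\dagger\xrightarrow{\sim}M^\dagger$.
\end{itemize}

For $a\in\ZZ_{(p)}^n$, set $\nabla_a=\nabla+\sum a_i\,dg_i/g_i$. Let $\rH^i_{\dR}(a)$ and $\rH^i_{\rig}(a)$ be the cohomology groups of $M\otimes\Omega_A^\bullet$ and $M^\dagger\otimes\Omega_A^\bullet$ for $\nabla_a$. The natural map between these complexes induces
\[
\spe_a:\rH^i_{\dR}(a)\to\rH^i_{\rig}(a).
\]
In both theories, multiplication by $g^u$ identifies the groups for $a+u$ and for $a$, when $u\in\ZZ^n$. With $h_i=\sigma(g_i)/g_i^q$, the Frobenius map is
\begin{equation}\label{def F}
F_a:\rH^i_{\rig}(a)\to\rH^i_{\rig}(qa),\qquad \omega\mapsto h^a\Phi(\sigma^*\omega).
\end{equation}
It satisfies $F_a\circ g^u=g^{qu}\circ F_{a+u}$.
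\end{secnumber}

\begin{secnumber}\label{def resonance}
To express the rational dependence on $a$, we replace $a$ by indeterminates $s=(s_1,\dots,s_n)$ and set
\[
S=K[s],\qquad \cH^i=\rH^i(M\otimes\Omega^\bullet_A[s],\nabla_s).
\]
Consider a finite set $\cE$ of affine forms $\ell=L(s)+\alpha$, where $L:\ZZ^n\to\ZZ$ is linear and surjective and $\alpha$ is an algebraic number. A subscript $\cE$ denotes localization at all $\ell+k$ with $\ell\in\cE$ and $k\in\ZZ$. We call $\cE$ a \emph{set of resonances} if $\cH^d_\cE$ is finitely generated over $S_\cE$. Such a set always exists \eqref{existence}, and we fix one. The module $\cH^d_\cE$ is then projective \eqref{stable ideal}, say of rank $r$.

An exponent $a\in\ZZ_{(p)}^n$ is \emph{non-resonant} if $\ell(a)\notin\ZZ$ for all $\ell\in\cE$. In that case $\rH^d_{\dR}(a)$ is the fiber of $\cH^d_\cE$ at $a$. Let $\cZ$ be the set of $a$ such that $a$ and $qa$ are both non-resonant. It is dense in $\ZZ_p^n$. We call a function on $\cZ$ \emph{meromorphic} if it is the quotient of a locally analytic function on $\ZZ_p^n$ by a finite product of forms $\ell(s)+k$ and $\ell(qs)+k$.
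\end{secnumber}

Our first result is the Boyarsky principle in top degree. There is no condition on $p$, nor on the reduction of $X$ or $M$ at infinity.

\begin{theorem}[\ref{proof comparison}, \ref{proof meromorphy}, \ref{proof inverse}]\label{main thm}
Suppose that $\spe_{a_0}:\rH^d_{\dR}(a_0)\to\rH^d_{\rig}(a_0)$ is injective for one non-resonant exponent $a_0$.

\textnormal{(i)} For every non-resonant exponent $a$, the map $\spe_a$ is bijective in degree $d$.

\textnormal{(ii)} For $x\in\cH^d_\cE$ and $y$ in the dual module, the matrix coefficients
\[
a\mapsto\langle y(qa),F_a\,x(a)\rangle,\qquad a\mapsto\langle y(a),F_a^{-1}x(qa)\rangle
\]
are meromorphic.
\end{theorem}

\begin{rem}
(i) The hypothesis is equivalent to $\dim\rH^d_{\rig}(a_0)\ge r$ \eqref{continuity}. It is the premise of the principle, since without it $F_a$ does not act on de Rham cohomology. For example, if $\nabla=d+p^2dx$ on $\Gm$ and $g=x$, then $r=1$ while $\rH^1_{\rig}(a)=0$ for $a\notin\ZZ$.

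(ii) We study only the dependence on the exponents, and we do not determine the optimal radius of analyticity. Degrees below $d$ are treated only in the situation of the next theorem.
\end{rem}

\begin{secnumber}\label{setting sums}
\textbf{Exponential sums.} Let now $X$ be a smooth affine variety of pure dimension $d$ over a number field $E$. Let $f$ be a regular function and $g_1,\dots,g_n$ units on $X$. By resolution of singularities, $X$ has a smooth projective compactification $\overline{X}$ with the following properties:
\begin{itemize}
\item the boundary $D=\sum D_j$ has strict normal crossings and is the support of an effective ample divisor $H$;
\item $f$ extends to a morphism $\overline{X}\to\mathbb{P}^1$, with polar divisor $P=\sum e_jD_j$.
\end{itemize}
Set $L_j(s)=\sum_i s_i\ord_{D_j}(g_i)$, and let $J$ be the set of $j$ with $e_j=0$ and $L_j\neq0$. We choose $\cE$ so that $S_\cE$ is obtained by inverting the $L_j+k$ for $j\in J$ and $k\in\ZZ$. Thus $a$ is non-resonant if and only if $L_j(a)\notin\ZZ$ for all $j\in J$, a condition that does not involve $p$.

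For a prime $\mathfrak{p}$ of $E$ above $p$, we take $K=E_{\mathfrak p}(\pi)$ and $M=(\mathscr{O},d+\pi\,df)$, with Dwork's Frobenius structure. We now define $a'$ by $qa'-a\in\{0,\dots,q-1\}^n$.
\end{secnumber}

\begin{theorem}[\ref{proof all degrees}, \ref{proof GK}]\label{thm sums}
The following statements hold for all but finitely many $\mathfrak p$.

\textnormal{(i)} Every $\cH^i_\cE$ is finitely generated and projective, and both conclusions of theorem \ref{main thm} hold in every degree $i$.

\textnormal{(ii)} There are square matrices $\Gamma^0,\dots,\Gamma^d$, whose entries are locally analytic functions on $\ZZ_p^n$ divided by finite products of forms $L_j+k$ with $j\in J$, which have the following property. For every $m\geq1$ and every non-resonant $a\in[0,1)^n$ with $(q^m-1)a\in\ZZ^n$,
\begin{multline*}
\sum_{x\in X(\FF_{q^m})}\psi\bigl(\Tr_{\FF_{q^m}/\FF_p}f(x)\bigr)\prod_{l=1}^n\widetilde{g_l(x)}^{\,-(q^m-1)a_l}\\
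=\sum_{i=0}^d(-1)^i\Tr\bigl(\Gamma^i(a^{(m-1)})\cdots\Gamma^i(a')\,\Gamma^i(a)\bigr).
\end{multline*}
\end{theorem}

For $X=\Gm$ and $f=g=x$, this is the formula of theorem \ref{GK classical}. In \ref{Bessel}, we apply theorem \ref{main thm} at all primes to connections attached to simple algebraic groups.

\subsection{Method of proof and plan of the article}

\begin{secnumber}
The Frobenius image of a differential form is an overconvergent series. Reducing its terms to a basis of cohomology gives a series of rational functions of $s$. There are two difficulties: we have no reduction algorithm with which to bound the terms, and their poles are in general dense in $\ZZ_p^n$.

We obtain the bounds by interpolation. The comparison at $a_0$ shows that a monomial of degree $N$ has coordinates of size $p^{o(N)}$ at $a_0$. The contiguity relations carry this bound to the points $a_0+v$ with $v$ of size $O(N)$. As the coordinates are rational functions of degree $O(N)$, these points suffice to bound them on a neighborhood of $\ZZ_p^n$. The series then converges at the Gauss point of a small polydisc.

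To remove the poles, we translate a partial sum by a long vector $u$ and by $-u$, and bring it back with the contiguity relations. This gives two exponentially good approximations of the Frobenius matrix, whose denominators are coprime apart from a fixed factor. A B\'ezout identity with small coefficients shows that only the fixed factor remains.
\end{secnumber}

\begin{secnumber}
Section \ref{sec alg} contains the algebraic facts on contiguity relations. Theorem \ref{main thm} is proved in section \ref{sec mero}, and theorem \ref{thm sums} in section \ref{sec app}. Appendix \ref{appendix} compares de Rham and rigid cohomology at primes of good reduction, for all non-resonant exponents at once. Without multiplicative characters, such a comparison is due to Li and Zhang \cite{LZ}, by a different method.
\end{secnumber}

\begin{secnumber}
We normalize $|p|=p^{-1}$. For $u\in\ZZ^n$, we write $|u|_1$ for the sum of the ordinary absolute values of its coordinates. The norm of a matrix is the maximum of the norms of its entries. The letter $N$ denotes a positive integer, and $C$ a constant which may change from line to line.

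Our statements are unaffected by tensoring with a finite extension of $K$, keeping $q$, $\sigma$ and $\Phi$ unchanged. We do so in order that $K$ contain the constant terms of the forms in $\cE$. We also assume that no two distinct forms of $\cE$ satisfy $\ell'\in\pm\ell+\ZZ$.
\end{secnumber}

\section{Review and complements on contiguity relations}\label{sec alg}

We keep the notation of \ref{setting}, and write $\Omega=M\otimes\Omega^d_A$ and $\cH=\cH^d$.

\subsection{Holonomic difference modules}

\begin{secnumber}\label{monomials}
Fix generators $y_1,\dots,y_m$ of the $R$-algebra $A$ which include the $g_i^{\pm1}$, and finitely many generators of the $A_K$-module $\Omega$. A \emph{monomial of degree $N$} is the product of one of the latter by a monomial of degree $N$ in the $y_j$.

For $u\in\ZZ^n$, the rule $\tau^u(\varphi(s)\omega)=\varphi(s+u)g^u\omega$ commutes with $\nabla_s$. Hence $\cH$ is a module over the ring $\cD=\bigoplus_uS\tau^u$. This is the ring of differential operators on $\Gm^n$, with $\tau_i=t_i$ and $s_i=-t_i\partial_{t_i}$. Let $\cD_N$ be the span of the $\varphi\tau^u$ with $\deg\varphi+|u|_1\le N$.

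We recall some standard facts (cf. \cite{LS} \S~1.2, \S~1.3). The direct image $\cN$ of $M$ under the closed immersion $(g,y):X_K\to\Gm^n\times\mathbb{A}^m$ is holonomic, it contains $\Omega$ as an $\mathscr{O}$-submodule, and $\cH=\cN/\sum\partial_{y_j}\cN$. Each successive quotient by a $\partial_{y_j}$ is holonomic. In particular $\cH$ is a holonomic $\cD$-module. A holonomic $\cD$-module has finite length and finite rank over $S$, and each of its elements $x$ satisfies $\dim_K\cD_Nx=O(N^n)$.
\end{secnumber}

\begin{lemma}\label{linear growth}
There are finitely many elements $x_j\in\cH$ such that the class of any monomial of degree $\le N$ lies in $\sum_j\cD_{CN}\,x_j$.
\end{lemma}
\begin{proof}
We filter rings of differential operators by word length in $\tau_i^{\pm1},s_i,y_j,\partial_{y_j}$, and eliminate the $y_j$ one at a time. Let $y$ be one of them, $\partial=\partial_y$, and $\cD'$ the ring of operators in the remaining variables. Let $x$ be an element of a holonomic module over $\cD'\langle y,\partial\rangle$. It suffices to find $k_0$ such that, modulo the image of $\partial$, each $y^kx$ lies in $\sum_{l\le k_0}\cD'_{Ck}\,y^lx$.

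By the existence of $b$-functions (\cite{SST} 5.1.2), there are a non-zero polynomial $b$ and finitely many $Q_{\alpha\beta}\in\cD'$ with
\[
b(\partial y)\,x=\sum_{\beta>\alpha}Q_{\alpha\beta}\,\partial^\beta y^\alpha x .
\]
Multiply on the left by $y^k$. Modulo the right ideal generated by $\partial$, we have $y^kb(\partial y)\equiv b(-k)y^k$ and $y^k\partial^\beta\equiv(-k)_\beta\,y^{k-\beta}$. So for large $k$, the class of $y^kx$ lies in $\sum_{l<k}\cD'_C\,y^lx$. We conclude by induction on $k$.
\end{proof}

\begin{secnumber}
Choose $\omega_1,\dots,\omega_r\in\Omega$, defined over a number field, whose classes form a basis of $W=\cH\otimes_SK(s)$. Let $c(x)\in K(s)^r$ be the column of coordinates of $x$. The \emph{contiguity matrix} $B_u$ has columns $c(g^u\omega_j)$. We have
\begin{equation}\label{cocycle}
c(\tau^ux)(s)=B_u(s)\,c(x)(s+u),\qquad B_{u+v}(s)=B_u(s)B_v(s+u).
\end{equation}
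Let $\epsilon_i$ be the standard basis of $\ZZ^n$. Any lattice path from $0$ to $u$ expresses $B_u$ as a product of matrices $B_{\pm\epsilon_i}(s+w)$, where $w$ runs over vertices of the path.
\end{secnumber}

\subsection{Resonances}

\begin{lemma}\label{stable ideal}
A non-zero ideal of $S$ which is stable under translation by a subgroup of finite index in $\ZZ^n$ is the unit ideal. A finitely generated $S_\cE$-module with a semilinear action of $\ZZ^n$ is projective.
\end{lemma}
\begin{proof}
A non-zero element of minimal degree in the ideal has vanishing finite differences, so it is constant. For the second assertion, apply the first to the intersections of the Fitting ideals with $S$.
\end{proof}

That the singularities of a holonomic difference system lie on hyperplanes is due to Sabbah (see \cite{Sa,LS}). We include a proof of the form that we need. In the rest of this subsection we use assumption \ref{setting}(a), and work over $\overline{\QQ}$ in place of $K$.

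\begin{lemma}\label{torsion}
If a holonomic $\cD$-module $\cN$ is torsion over $S$, then $\cN_\cE=0$ for some $\cE$.
\end{lemma}
\begin{proof}
We may assume that $\cN$ is simple. Choose $x\in\cN$ whose annihilator in $S$ is a prime ideal. Let $V\subsetneq\mathbb{A}^n$ be its zero set, and $\Sigma\subset\ZZ^n$ the stabilizer of $V$. For $u$ in distinct classes modulo $\Sigma$, the modules $S\tau^ux$ are quotients of $S$ by distinct primes of the same height, so their sum is direct. Hence $\dim\cD_Nx$ grows at least like $N^{\dim V+n-\operatorname{rk}\Sigma}$, and $\dim V\le\operatorname{rk}\Sigma$.

As $V$ is stable under $\Sigma\otimes\overline{\QQ}$, it is a translate of this subspace. It therefore lies in a hyperplane $\ell=L+\alpha=0$ of the required type. The elements $\tau^ux$ generate $\cN$ over $S$, and $\tau^ux$ is killed by $\ell+L(u)$.
\end{proof}

\begin{prop}\label{existence}
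There exists a set of resonances.
\end{prop}
\begin{proof}
Let $\delta_0$ be a common denominator of the $B_{\pm\epsilon_i}$. Let $\cE$ consist of its irreducible factors of the form $L+\alpha$. For an irreducible polynomial $Q$ which is not a unit of $S_\cE$, set
\[
Z_Q=\{w\in\ZZ^n: Q\text{ divides }\delta_0(s+w)\},\qquad \Lambda_{Q,w}=\bigoplus_jS_{(Q)}\,\tau^w\omega_j\subset W .
\]
By \eqref{cocycle}, the lattice $\Lambda_{Q,w}$ is constant along any path which avoids $Z_Q$.

Suppose that $Z_Q$ is not empty. Then $Q$ is a translate of a factor of $\delta_0$ which is not of the form $L+\alpha$, so its stabilizer in $\ZZ^n$ has rank at most $n-2$. The set $Z_Q$ is a finite union of cosets of this stabilizer. Hence any two points at distance more than $C$ from $Z_Q$ are joined by a path avoiding $Z_Q$.

In all cases, then, $\Lambda_{Q,w}$ has a value $\Lambda_Q$ independent of $w$ for $w$ far from $Z_Q$. Moreover $\Lambda_Q=\Lambda_{Q,0}$ unless $Q$ divides $\prod_{|w|_1\le C}\delta_0(s+w)$. So $\Lambda=\bigcap_Q\Lambda_Q$ is a finitely generated $S_\cE$-module which spans $W$. It is stable under $\cD$, because $\tau^u\Lambda_Q=\Lambda_{Q(s+u)}$.

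The kernel of $\cH\to W$ and the image of $\cH\to W/\Lambda$ are holonomic and torsion. By lemma \ref{torsion}, after enlarging $\cE$, the module $\cH_\cE$ embeds in $\Lambda_\cE$.
\end{proof}

\subsection{Denominators}

\begin{secnumber}\label{def delta}
Let $\cE$ be any set of resonances. As $S_\cE$ is factorial, $\det\cH_\cE$ has a generator $\mathfrak{d}$. We choose it so that
\[
\omega_1\wedge\dots\wedge\omega_r=\delta\,\mathfrak{d},
\]
where $\delta\in S$ has algebraic coefficients. By Cramer's rule, $\delta\,c(x)\in S_\cE^r$ for every $x\in\cH_\cE$. If $a$ is non-resonant and $\delta(a)\ne0$, the $\omega_j$ form a basis of $\rH^d_\dR(a)$, in which $\omega\in\Omega$ has coordinates $c(\omega)(a)$. Writing $\tau^u\mathfrak{d}=G_u\mathfrak{d}$ with $G_u\in S_\cE^\times$, we get
\begin{equation}\label{det}
\delta(s)\det B_u(s)=G_u(s)\,\delta(s+u).
\end{equation}
\end{secnumber}

\begin{prop}\label{denominators}
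There are positive integers $e$ and $\kappa$ with the following properties.

\textnormal{(i)} The matrix $B_u$ becomes polynomial after multiplication by
\[
\delta\prod_{\ell=L+\alpha\in\cE}\ \prod_{k=\min(0,L(u))-\kappa}^{\max(0,L(u))+\kappa}(\ell+k)^e .
\]

\textnormal{(ii)} Set $\Delta_N=\prod_{\ell\in\cE}\prod_{k=-\kappa N}^{\kappa N}(\ell+k)^e$. If $\omega$ is a monomial of degree $\le N$, then $\delta\Delta_N\,c(\omega)$ is polynomial of degree $\le CN$.

\textnormal{(iii)} There are $z\in(K^\times)^n$, finitely many forms $\ell_j\in\cE+\ZZ$ with linear parts $L_j$, and integers $m_j$, such that $G_u=z^u\prod_j(\ell_j)_{L_j(u)}^{m_j}$ for all $u$.
\end{prop}
\begin{proof}
By \ref{def delta}, only the poles along the hyperplanes $\ell+k=0$ need to be bounded. The matrix $B_{\pm\epsilon_i}(s+w)$ has a pole of bounded order there, and no pole unless $w$ lies in a strip $-C\le L(w)-k\le C$.

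Write $\ZZ^n=\ker L\oplus\ZZ v$ with $L(v)=1$. We can go from $0$ to $u$ by moving along $v$ to a point outside the strip, then along $\ker L$, then along $v$ again. The resulting path has a bounded number of vertices in the strip. It can be chosen to have none if $k$ is far enough from the segment between $0$ and $L(u)$. This proves (i).

By lemma \ref{linear growth}, $c(\omega)$ is a sum of terms $\varphi(s)B_u(s)c(x_j)(s+u)$ with $\deg\varphi+|u|_1\le CN$. By (i), such a term has a pole of bounded order along $\ell+k=0$, and none unless $-CN\le k\le CN$. Since $B_u$ is a product of $|u|_1$ translates of fixed matrices, the degree of the numerator exceeds that of the denominator by at most $CN$. Increasing $e$ and $\kappa$, we get (ii).

Assertion (iii) is a case of the Ore--Sato theorem. For a given $\ell$, record the multiplicities of the $\ell+k$ in $G_u$ as a Laurent polynomial $\phi_u(t)$. The cocycle relation gives $(t^{L(v)}-1)\phi_u=(t^{L(u)}-1)\phi_v$. Taking $L(v)=1$, we get $\phi_u=\phi_v\cdot(t^{L(u)}-1)/(t-1)$. Now $t^k(t^{L(u)}-1)/(t-1)$ records the factors of $(\ell+k)_{L(u)}$. After dividing by these Pochhammer symbols, what remains is a homomorphism $\ZZ^n\to K^\times$.
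\end{proof}

\section{Meromorphy of the Frobenius matrix}\label{sec mero}

\subsection{$p$-adic estimates for polynomials}

\begin{secnumber}\label{norms}
For $Q\in S$, let $\|Q\|_{\sup}$ be its supremum on $\ZZ_p^n$. For an integer $\nu\ge1$, let $\|\cdot\|_\nu$ be the Gauss norm on $K(s)$ attached to the polydisc $|s_i|\le p^{-\nu}$. It is multiplicative and invariant under translation by $p^\nu\ZZ^n$. For quantities depending on $N$ and $\nu$, we write
\[
x\preccurlyeq y\qquad\text{if}\qquad x\le C_\nu\,p^{CN/p^\nu}\,y ,
\]
where $C_\nu$ is independent of $N$, and $C$ is independent of both $N$ and $\nu$.

We shall use Liouville's inequality, which follows from the product formula: if $\varphi$ is a fixed polynomial with algebraic coefficients and $w$ is an integer vector, then $\varphi(w)=0$ or $|\varphi(w)|\ge(2+|w|_1)^{-C}$. We shall also use the identity
\begin{equation}\label{partial fractions}
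\frac{(m-1)!}{(x)_m}=\sum_{k=0}^{m-1}(-1)^k\binom{m-1}{k}\frac1{x+k}\qquad(m\ge1).
\end{equation}
\end{secnumber}

\begin{lemma}[Mahler, Amice \cite{Am}]\label{Amice}
Let $Q\in S$ have degree $\le m$, and let $a\in\ZZ_p^n$. Then
\[
\|Q\|_{\sup}=\max_{v\in\{0,\dots,m\}^n}|Q(a+v)|,\qquad \|Q\|_\nu\le p^{m/p^\nu}\|Q\|_{\sup}.
\]
\end{lemma}
\begin{proof}
Expand $Q$ in the basis $\prod_i\binom{s_i-a_i}{j_i}$, with $|j|_1\le m$. The coefficients are integral combinations of the values $Q(a+v)$, which gives the equality. For the Gauss norm, the numerator of $\binom{s_i-a_i}{j_i}$ has valuation at least $\sum_{l=1}^{\nu}\lfloor j_i/p^l\rfloor$. So the binomial has valuation at least $-\sum_{l>\nu}\lfloor j_i/p^l\rfloor\ge-j_i/p^\nu$.
\end{proof}

\begin{lemma}\label{Pochhammer}
Let $\beta\in K$ be algebraic over $\QQ$, and set $\lambda(\beta)=\int_{\ZZ_p}\log|\beta+t|\,dt$.

\textnormal{(i)} For $t\in\ZZ_p$ and $m\ge0$, we have $\log|(\beta+t)_m|\le m\lambda(\beta)+C\log(2+m)$.

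\textnormal{(ii)} If $\beta\notin\ZZ$, then for $j,m\in\ZZ$ we have
\[
\log|(\beta+j)_m|=m\lambda(\beta)+O\bigl(\log(2+|(j,m)|_1)\bigr).
\]
\end{lemma}
\begin{proof}
As $(x)_m=1/(x+m)_{-m}$, we may assume $m\ge1$. If $\beta\notin\ZZ_p$, the function $\log|\beta+t|$ is periodic on $\ZZ_p$, and both claims hold with bounded error. If $\beta\in\ZZ_p$, then $\lambda(\beta)=-(\log p)/(p-1)$ and $\log|m!|=m\lambda(\beta)+O(\log(2+m))$. The upper bounds follow from $|(x)_m|\le|m!|$ for $x\in\ZZ_p$. The lower bound follows from \eqref{partial fractions} and Liouville's inequality.
\end{proof}

\begin{secnumber}
Set $\theta_N=\|\Delta_N\|_{\sup}$. The number $\lambda(\beta)$ depends only on $\beta$ modulo $\ZZ_p$. So for each fixed non-resonant $a$, lemma \ref{Pochhammer} gives
\begin{equation}\label{Delta point}
|\Delta_N(a)|=\theta_N\,p^{o(N)} .
\end{equation}
Since $p^\nu\ZZ_p^n$ contains a non-resonant exponent, this estimate and lemma \ref{Amice} give
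\begin{equation}\label{Delta Gauss}
\theta_N\preccurlyeq\|\Delta_N\|_\nu\preccurlyeq\theta_N .
\end{equation}
\end{secnumber}

\subsection{Comparison between $\rH^d_{\dR}$ and $\rH^d_{\rig}$}

\begin{secnumber}\label{fringe}
For $\rho>1$ in $p^{\QQ}$ and a finitely generated $A_K$-module $V$, set $V_\rho=V\otimes_{K[y]}K\langle y/\rho\rangle$. This is a Banach space in which the image of $V$ is dense, and $V\otimes_AA^\dagger=\varinjlim_\rho V_\rho$. The elements of $\Omega_\rho$ are the sums of series $\sum c_\eta\eta$ over monomials $\eta$, with $|c_\eta|\rho^{\deg\eta}\to0$. A linear map from $\Omega$ to a Banach space extends continuously to $\Omega_\rho$ if and only if it is $O(\rho^N)$ on monomials of degree $N$.

If $(q^m-1)a\in\ZZ^n$, then $(M^\dagger,\nabla_a)$ is an overconvergent $F$-isocrystal for $\sigma^m$. By Kedlaya's finiteness and Poincar\'e duality theorems (\cite{Ke} 1.2.1, 1.2.3), its cohomology is finite dimensional and its Frobenius acts bijectively. Thus, for every $a\in\ZZ_{(p)}^n$, the space $\rH^i_\rig(a)$ is finite dimensional and $F_a$ is bijective.
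\end{secnumber}

\begin{lemma}\label{continuity}
For $a\in\ZZ_{(p)}^n$, every linear form on $\rH^d_\rig(a)$ is continuous on each $\Omega_\rho$. In particular, $\spe_a$ is surjective in degree $d$.
\end{lemma}
\begin{proof}
We may assume that $\rho$ is close to $1$, so that a finite dimensional subspace $V\subset\Omega_\rho$ maps onto $\rH^d_\rig(a)$. For $1<\rho'\le\rho$, consider the Banach space of triples
\[
(\omega,\eta,v)\in\Omega_\rho\times(M\otimes\Omega_A^{d-1})_{\rho'}\times V\quad\text{with}\quad\omega=\nabla_a\eta+v\ \text{ in }\Omega_{\rho'} .
\]
The first projections of these countably many spaces cover $\Omega_\rho$. By the Baire and open mapping theorems, one of them is surjective and open. The given form has the same value on $\omega$ and on $v$, so it is continuous. If it vanishes on $\Omega$, it is zero by density.
\end{proof}

In the rest of this section, we assume the hypothesis of theorem \ref{main thm}. We may also assume $r\geq1$.

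\begin{prop}\label{growth}
Uniformly for monomials $\omega$ of degree $\le N$, we have
\[
\|\delta\Delta_N\,c(\omega)\|_{\sup}\le\theta_N\,p^{o(N)},\qquad \|c(\omega)\|_\nu\preccurlyeq1 .
\]
\end{prop}
\begin{proof}
After an integer translation of $a_0$, we have $\delta(a_0)\ne0$. The $\omega_j$ then form a basis of $\rH^d_\rig(a_0)$. Lemma \ref{continuity}, applied for every $\rho$, gives
\begin{equation}\label{at a0}
|c(\omega)(a_0)|\le p^{o(N)},\qquad\text{hence}\qquad |B_v(a_0)|\le p^{o(|v|_1)} .
\end{equation}

By \ref{denominators}(iii) and \ref{Pochhammer}(ii), there is an additive map $\chi:\ZZ^n\to\mathbb{R}$ with
\[
\log|G_v(a_0)|=\chi(v)+O(\log(2+|v|_1)).
\]
If $v$ is divisible by a large fixed power of $p$, then $|\delta(a_0+v)|=|\delta(a_0)|$. For such $v$, \eqref{det} and \eqref{at a0} give $\chi(v)\le o(|v|_1)$. As $\chi$ is additive, it is zero. Thus $|G_v(a_0)|=p^{o(|v|_1)}$ for $v\in\ZZ^n$.

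Multiplying \eqref{cocycle} by the adjugate of $B_v$ and using \eqref{det}, we get
\[
G_v(s)\cdot\bigl(\delta\,c(\omega)\bigr)(s+v)=\delta(s)\,\adj(B_v(s))\,c(g^v\omega)(s).
\]
Evaluate at $a_0$. It follows that $\delta\,c(\omega)$ has size at most $p^{o(N)}$ at all points $a_0+v$ with $|v|_1\le CN$, for any fixed $C$. The polynomial $\delta\Delta_Nc(\omega)$ has degree $O(N)$, so lemma \ref{Amice} gives the first estimate. The same lemma gives $\|\delta\Delta_Nc(\omega)\|_\nu\preccurlyeq\theta_N$, and the second estimate follows from \eqref{Delta Gauss}.
\end{proof}

\begin{secnumber}\label{proof comparison}
\textit{Proof of theorem \ref{main thm}}(i). Let $a$ be non-resonant. After an integer translation, we have $\delta(a)\ne0$. By proposition \ref{growth} and \eqref{Delta point}, we have $|c(\omega)(a)|\le p^{o(N)}$ for monomials of degree $\le N$. So $\omega\mapsto c(\omega)(a)$ extends continuously to every $\Omega_\rho$. By density, the extension vanishes on the image of $\nabla_a$. It therefore defines a left inverse of $\spe_a$, and $\spe_a$ is surjective by lemma \ref{continuity}. \hfill$\square$
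\end{secnumber}

\subsection{The Frobenius matrix at a Gauss point}

\begin{secnumber}
Let $\cT_\nu$ be the completion of $S$ and $\cF_\nu$ the completion of $K(s)$ for $\|\cdot\|_\nu$. Thus $\cT_\nu$ is the Tate algebra of the polydisc $|s_i|\le p^{-\nu}$.

We fix $\rho>1$ so close to $1$ that $\sigma$ comes from a homomorphism $A_K\to(A_K)_\rho$, that $\Phi$ comes from a horizontal $\sigma$-semilinear map $M\to M_\rho$, and that each $h_i-1$ has norm less than $1$ in $(A_K)_\rho$. We then take $\nu$ large. Only finitely many estimates of type $\preccurlyeq$ occur below. So we may assume that every quantity shown to be $\preccurlyeq\rho^{-N}$ tends to zero exponentially with $N$.

For large $\nu$, the series $h^s=\exp(\sum s_i\log h_i)$ converges in $(A_K)_\rho\widehat\otimes\cT_\nu$. Formula \eqref{def F} then defines an $S$-linear morphism of complexes
\[
F_s:\bigl(M\otimes\Omega_A^\bullet[s],\nabla_s\bigr)\to\bigl((M\otimes\Omega_A^\bullet)_\rho\widehat\otimes\cT_\nu,\nabla_{qs}\bigr).
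\]
Note that $\|\varphi(qs)\|_\nu=\|\varphi\|_{\nu'}$, where $p^{\nu'}=qp^\nu$. By proposition \ref{growth}, the map $\omega\mapsto c(\omega)(qs)$ extends to a continuous $\cT_\nu$-linear map
\[
\widetilde{c}:\Omega_\rho\widehat\otimes\cT_\nu\to\cF_\nu^r .
\]
It vanishes on the image of $\nabla_{qs}$, by density. Hence $\widetilde{c}\circ F_s$ factors through $\cH$, and there is a matrix $\gamma$ over $\cF_\nu$ such that $\widetilde{c}(F_s\omega)=\gamma\,c(\omega)$ for all $\omega\in\Omega$.
\end{secnumber}

\begin{secnumber}
Write $F_s\omega_j=\sum_\eta\varphi_{j,\eta}\,\eta$, where $\eta$ runs over the monomials, $\varphi_{j,\eta}\in\cT_\nu$ and $\|\varphi_{j,\eta}\|_\nu\le C_\nu\rho^{-\deg\eta}$. The $j$-th column of $\gamma$ is $\sum_\eta\varphi_{j,\eta}(s)\,c(\eta)(qs)$. Let $\gamma_N$ be the matrix obtained by keeping the terms with $\deg\eta\le N$. Then
\begin{equation}\label{truncation}
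\|\gamma-\gamma_N\|_\nu\preccurlyeq\rho^{-N},\qquad (\delta\Delta_N)(qs)\,\gamma_N\ \text{ has entries in }\cT_\nu .
\end{equation}
For $u\in p^\nu\ZZ^n$, we have $F_s(g^u\omega_j)=\sum_\eta\varphi_{j,\eta}(s+u)\,g^{qu}\eta$. Applying $\widetilde c$ gives $\gamma(s)B_u(s)=B_{qu}(qs)\gamma(s+u)$, that is,
\begin{equation}\label{functional eq}
\gamma(s)=B_{qu}(qs)\,\gamma(s+u)\,B_{-u}(s+u).
\end{equation}
\end{secnumber}

\subsection{Removal of the poles}

\begin{prop}\label{finite poles}
For $\nu$ large, there is a non-zero $b\in S$ such that $b\gamma$ has entries in $\cT_\nu$.
\end{prop}

\begin{secnumber}
We first construct two approximations of $\gamma$. A polynomial whose translate by a vector is proportional to itself is invariant along the whole line spanned by that vector. So we can choose $u_0\in\ZZ^n$ such that no form of $\cE$, and no irreducible factor of $\delta$ over $\overline{K}$, is preserved by a non-zero multiple of $u_0$. After changing the signs of some forms, we have $L(u_0)>0$ for every $L+\alpha\in\cE$.

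Let $m_N$ be the least multiple of $p^\nu$ with $m_N\ge\kappa N$. Set $u=m_Nu_0$ and
\[
\gamma_N^{\pm}(s)=B_{\pm qu}(qs)\,\gamma_N(s\pm u)\,B_{\mp u}(s\pm u).
\]
The outer factors have norm $\preccurlyeq1$ by proposition \ref{growth}. So \eqref{truncation} and \eqref{functional eq} give
\begin{equation}\label{two approx}
\|\gamma-\gamma_N^\pm\|_\nu\preccurlyeq\rho^{-N}.
\end{equation}

We read off the denominators of $\gamma_N^+$ from \ref{denominators}(i) and \eqref{truncation}. The three factors contribute, in order:
\begin{itemize}
\item $\delta(qs)$ and the $(\ell(qs)+k)^e$ with $-\kappa\le k\le qL(u)+\kappa$;
\item $\delta(qs+qu)$ and some of the $(\ell(qs)+k)^e$ with $0\le k\le2qL(u)$;
\item $\delta(s+u)$ and the $(\ell(s)+k)^e$ with $-\kappa\le k\le L(u)+\kappa$.
\end{itemize}
For $\gamma_N^-$, replace $u$ by $-u$ in the arguments of $\delta$, and $k$ by $-k$ in the linear factors. If the constant term of $\ell$ is not in $\ZZ_p$, all its linear factors are units of $\cT_\nu$ for $\nu$ large, and we discard them.

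Let $\cE'$ be the list of the forms $\ell(s)$ and $\ell(qs)$ for the remaining $\ell\in\cE$, and set $\delta'(s)=\delta(s)\delta(qs)$. Fix a large integer $k_0\ge\kappa$. Let $m=c_0m_N$, where $c_0$ is a fixed positive integer which is at least $2qL(u_0)$ for every $L$. Define
\[
b=\delta(qs)\prod_{\ell\in\cE'}\prod_{k=-k_0}^{k_0}(\ell+k)^{2e},\qquad
Q^\pm=\delta'(s\pm u)\prod_{\ell\in\cE'}(\pm\ell+k_0+1)_m^{2e}.
\]
Then $b$ is independent of $N$, and
\begin{equation}\label{cleared}
b\,Q^\pm\gamma_N^\pm\ \text{ has entries in }\cT_\nu .
\end{equation}
For $1\le i\le n$, let $S^{(i)}\subset K(s)$ be the ring of polynomials in $s_i$ whose coefficients are rational functions of the other variables.
\end{secnumber}

\begin{lemma}\label{Bezout}
For large $N$ and each $i$, there are $U^\pm\in S^{(i)}$ such that
\[
U^+Q^++U^-Q^-=1,\qquad\|U^\pm Q^\pm\|_\nu\preccurlyeq1 .
\]
\end{lemma}
\begin{proof}
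We first check that $Q^+$ and $Q^-$ are coprime. Suppose that $\ell+k=t(\ell'-k')$, with $\ell,\ell'\in\cE'$ and $k,k'>k_0$. Both linear parts are positive on $u_0$, so $t$ is a positive rational number determined by $\ell$ and $\ell'$. Then $k+tk'$ is also determined by $\ell$ and $\ell'$, which is impossible for $k_0$ large. A factor of $\delta'(s+u)$ proportional to $\ell-k$ comes from a factor $\ell+\beta$ of $\delta'$, with $-\beta=k+L(u)$, where $L$ is the linear part of $\ell$. This is impossible for large $N$, and the same holds with the opposite signs. Finally, by the choice of $u_0$, the polynomials $\delta'(s+u)$ and $\delta'(s-u)$ have a common factor for only finitely many values of $m_N$.

The product $Q^+Q^-$ contains a fixed number $w$ of Pochhammer symbols, counted with multiplicity. Applying \eqref{partial fractions} to each of them, we get
\[
\frac{(m-1)!^{\,w}}{Q^+Q^-}=\sum_{\mathbf k}\frac{n_{\mathbf k}}{Q^+_{\mathbf k}Q^-_{\mathbf k}},\qquad n_{\mathbf k}\in\ZZ .
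\]
Here $\mathbf k\in\{0,\dots,m-1\}^w$, and $Q^\pm_{\mathbf k}$ is the divisor of $Q^\pm$ obtained by replacing each symbol by one of its linear factors.

The polynomials $Q^\pm_{\mathbf k}$ are coprime. Their parts of top degree, and their common degree in $s_i$, do not depend on $(u,\mathbf k)$. Their coefficients are fixed polynomials in $(u,\mathbf k)$ with algebraic coefficients. Taking the resultant with respect to $s_i$, we get an identity
\[
V^+_{\mathbf k}Q^+_{\mathbf k}+V^-_{\mathbf k}Q^-_{\mathbf k}=\varrho_{\mathbf k}\neq0,
\]
where $\varrho_{\mathbf k}$ does not involve $s_i$. (If $Q^\pm_{\mathbf k}$ do not involve $s_i$, take $\varrho_{\mathbf k}=Q^+_{\mathbf k}$.) The coefficients of $V^\pm_{\mathbf k}$ and $\varrho_{\mathbf k}$ are again fixed polynomials in $(u,\mathbf k)$ with algebraic coefficients. Hence $\|V^\pm_{\mathbf k}\|_\nu$ and $\|Q^\pm_{\mathbf k}\|_\nu^{-1}$ are at most $C_\nu$, and $\|\varrho_{\mathbf k}\|_\nu^{-1}\le C_\nu N^C\preccurlyeq1$ by Liouville's inequality. Set
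\[
U^\pm=\frac{Q^\mp}{(m-1)!^{\,w}}\sum_{\mathbf k}\frac{n_{\mathbf k}V^\pm_{\mathbf k}}{\varrho_{\mathbf k}\,Q^\mp_{\mathbf k}}\ \in S^{(i)} .
\]
Then $U^+Q^++U^-Q^-=1$. The polynomial $Q^+Q^-/(m-1)!^{\,w}$ is bounded on $\ZZ_p^n$ independently of $N$, and has degree at most $C(N+p^\nu)$. By lemma \ref{Amice} its Gauss norm is $\preccurlyeq1$, which gives the estimate.
\end{proof}

\begin{secnumber}
\textit{Proof of proposition \ref{finite poles}.} Let $\cT^{(i)}$ be the closure of $S^{(i)}$ in $\cF_\nu$. It is a ring containing $\cT_\nu$. We have
\[
b\gamma-\sum_\pm U^\pm\cdot bQ^\pm\gamma_N^\pm=b\sum_\pm U^\pm Q^\pm(\gamma-\gamma_N^\pm).
\]
The right side has norm $\preccurlyeq\rho^{-N}$ by \eqref{two approx} and lemma \ref{Bezout}. In view of \eqref{cleared}, the entries of $b\gamma$ lie in $\cT^{(i)}$ for every $i$.

It remains to see that $\bigcap_i\cT^{(i)}=\cT_\nu$. The field $\cF_\nu$ is discretely valued, with the same uniformizer as $K$. Its residue field is a field of rational functions in $z=p^{-\nu}s$. An element of the intersection of norm $\le1$ reduces to a function which is polynomial in each $z_i$, hence to a polynomial. Subtract a polynomial lifting, divide by the uniformizer, and repeat. This writes the element as a limit of polynomials. \hfill$\square$
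\end{secnumber}

\begin{secnumber}\label{proof meromorphy}
\textit{Proof of theorem \ref{main thm}}(ii) \textit{for $F_a$.} Let $a\in\cZ\cap p^\nu\ZZ_p^n$ satisfy $\delta'(a)\neq0$. By the continuity proved in \ref{proof comparison}, the matrix of $F_a$ in the bases $\omega_j$ is $\lim_N\gamma_N(a)$. The matrix
\[
(\delta\Delta_N)(qs)\cdot(b\gamma-b\gamma_N)
\]
has entries in $\cT_\nu$, and norm $\preccurlyeq\theta_N\rho^{-N}$ by \eqref{Delta Gauss} and \eqref{truncation}. The same bound holds for its value at $a$. Dividing by $(\delta\Delta_N)(qa)$ and using \eqref{Delta point}, we obtain $(b\gamma)(a)=b(a)\lim_N\gamma_N(a)$.

Set $\varphi_{x,y}(a)=\langle y(qa),F_ax(a)\rangle$. Let $I\subset S$ be the ideal of polynomials whose product with every $\varphi_{x,y}$ is meromorphic on $p^\nu\ZZ_p^n$. We have just shown that $b\delta\,\varphi_{x,y}$ agrees with a meromorphic function wherever $\delta'\ne0$. So $I$ contains $b\delta\delta'$.

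Let $\ZZ^n$ act contragrediently on the dual module. The relation $F_a\circ g^u=g^{qu}\circ F_{a+u}$ gives
\begin{equation}\label{equivariance}
\varphi_{x,y}(a+u)=\varphi_{\tau^ux,\tau^{qu}y}(a)\qquad(u\in\ZZ^n).
\end{equation}
Hence $I$ is stable under $p^\nu\ZZ^n$, and $I=S$ by lemma \ref{stable ideal}. All the $\varphi_{x,y}$ are thus meromorphic on $p^\nu\ZZ_p^n$. By \eqref{equivariance}, they are meromorphic on each of its finitely many cosets. \hfill$\square$
\end{secnumber}

\begin{secnumber}\label{proof inverse}
\textit{Proof of theorem \ref{main thm}}(ii) \textit{for $F_a^{-1}$.} Let $\varphi(a)$ be the determinant of $F_a$ with respect to $\mathfrak d$. It is meromorphic and non-zero, and
\begin{equation}\label{det eq}
\varphi(s)\,G_u(s)=G_{qu}(qs)\,\varphi(s+u)\qquad(u\in\ZZ^n).
\end{equation}
By Cramer's rule and \eqref{det eq}, it suffices to show that $1/\varphi$ is meromorphic on $p^\nu\ZZ_p^n$ for some large $\nu$.

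Each form $\ell(s)+k$ or $\ell(qs)+k$ is a unit or a prime of the factorial ring $\cT_\nu$. Write $\varphi$ as a product of integer powers of these forms and of an element $\varphi_0\in\cT_\nu$ divisible by none of these primes. Translation by $u\in p^\nu\ZZ^n$ permutes the primes, so \eqref{det eq} shows that $\varphi_0(s+u)/\varphi_0(s)$ is a unit. If $\varphi_0$ had a zero in $p^\nu\ZZ_p^n$, it would vanish on a dense subset of it, and would be zero. Hence $1/\varphi_0$ is locally analytic. \hfill$\square$
\end{secnumber}

\section{Applications}\label{sec app}

\subsection{Exponential sums over number fields}

\begin{secnumber}
We keep the notation of \ref{setting sums}. By Bertini's theorem, there is a flag
\[
\overline{X}=\overline{X}_d\supset\overline{X}_{d-1}\supset\dots\supset\overline{X}_0
\]
over $E$, in which each term is a smooth ample divisor in the preceding one, transversal to the strata of $D$. Set $X_i=\overline{X}_i\cap X$. Each $X_i$ is again in the situation of \ref{setting sums}, and its pairs $(e_j,L_j)$ are among those of $X$.

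We discard finitely many $\mathfrak p$, so that all these data extend over $R$ and satisfy the hypotheses of \ref{setting appendix}. The Frobenius structure on $M^\dagger$ is
\[
\Phi=\Theta(f)^{-1}\exp\bigl(\pi(\sigma(f)-f^q)\bigr),\qquad\Theta(t)=\exp\bigl(\pi(t-t^q)\bigr).
\]
The isocrystals $(M^\dagger,\nabla_a)$ and the maps $h^a\Phi$ are pulled back from $\mathbb{A}^1\times\Gm^n$ by $(f,g)$. In particular, $F_a$ commutes with restriction to $X_i$ in rigid cohomology.
\end{secnumber}

\begin{secnumber}\label{proof all degrees}
\textit{Proof of theorem \ref{thm sums}}(i). By proposition \ref{comparison}(i) and lemma \ref{stable ideal}, the modules $\cH^i_\cE$ are finitely generated and projective. They are the cohomology of a bounded complex of free modules, so their fibers at a non-resonant $a$ are the $\rH^i_\dR(a)$. By proposition \ref{comparison}(ii), $\spe_a$ is bijective in all degrees. The same holds for each $X_i$. In particular, theorem \ref{main thm} applies to $\cH^i_\cE(X_i)$.

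We use the weak Lefschetz theorem in the following form. For a holonomic module on a smooth projective variety in characteristic zero, restriction to a smooth ample non-characteristic divisor is injective on de Rham cohomology below the middle degree. We apply it over the field $K(s)$ to the direct image of $(M,\nabla_s)$ on $\overline{X}$. In the local coordinates of \ref{setting appendix}, this module is, up to a twist by a non-singular connection, pulled back from the coordinates defining $D$. So its characteristic variety lies in the union of the conormal bundles of the strata, and $\overline{X}_{d-1}$ is non-characteristic. By induction along the flag, the map
\[
\cH^i_\cE(X)\to\cH^i_\cE(X_i)
\]
is injective over $K(s)$, hence injective. Its cokernel is projective by lemma \ref{stable ideal}, so every linear form on the source extends to the target. The matrix coefficients of $F_a^{\pm1}$ for $X$ in degree $i$ are therefore matrix coefficients for $X_i$, and they are meromorphic. \hfill$\square$
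\end{secnumber}

\subsection{A Gross--Koblitz formula}

\begin{secnumber}\label{proof GK}
\textit{Proof of theorem \ref{thm sums}}(ii). If one of $a$, $a'$, $qa$ is non-resonant, so are the others. For such $a$, set $\mu=qa'-a$ and
\[
\Gamma^i(a)=q^dF_{a'}^{-1}\circ g^{-\mu}:\rH^i_\dR(a)\to\rH^i_\dR(a').
\]
Write $\cH^i_\cE$ as a direct summand of a free module of finite rank, and extend $\Gamma^i(a)$ by zero on the complement. This makes it a square matrix. The vector $\mu$ is constant on each coset of $q\ZZ_p^n$. On such a coset, the forms $L_j(a')+k$ and $L_j(qa')+k$ are multiples of forms $L_j(a)+k'$ with $k'\in\ZZ$. By part (i), the entries of $\Gamma^i$ have the required shape.

Suppose that $a\in[0,1)^n$ and $(q^m-1)a\in\ZZ^n$. Then $a^{(m)}=a$, and on $\rH^i_\rig(a)$ we have
\[
\Gamma^i(a^{(m-1)})\cdots\Gamma^i(a)=q^{md}\,\mathbf{F}^{-1},\qquad
\mathbf{F}=g^{(q^m-1)a}\circ F_{q^{m-1}a}\circ\dots\circ F_a .
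\]
The map $\mathbf F$ is induced by a Frobenius structure for $\sigma^m$ on the rank one isocrystal $(M^\dagger,\nabla_a)$. Its value at $x\in X(\FF_{q^m})$ is
\[
\mathbf{F}_x=\psi\bigl(\Tr_{\FF_{q^m}/\FF_p}f(x)\bigr)^{-1}\prod_l\widetilde{g_l(x)}^{\,(q^m-1)a_l}.
\]
The trace formula (\cite{ELS} 6.3) for the dual isocrystal, together with Poincar\'e duality, states that
\[
\sum_{x\in X(\FF_{q^m})}\mathbf{F}_x^{-1}=\sum_i(-1)^i\Tr\bigl(q^{md}\mathbf{F}^{-1},\rH^i_\rig(a)\bigr).
\]
This is the desired identity. \hfill$\square$
\end{secnumber}

\subsection{Connections on $\Gm$}

On $\Gm$, the hypothesis of theorem \ref{main thm} can be checked with local invariants, at any prime.

\begin{coro}\label{Gm}
In the situation of \ref{setting}, let $X=\Gm$ and let $g$ be the coordinate. Suppose that, at $0$ and at $\infty$, the formal irregularity of $M$ equals the $p$-adic irregularity of $M^\dagger$. Then the conclusions of theorem \ref{main thm} hold.
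\end{coro}
\begin{proof}
The connection $\nabla_s$ has no horizontal section over $K(s)$. By Deligne's index formula (\cite{De} II.6.21), $r$ is the sum of the two formal irregularities. By the index formula of Christol and Mebkhout \cite{CM}, $\dim\rH^1_\rig(a)-\dim\rH^0_\rig(a)$ is the sum of the two $p$-adic irregularities. Hence $\dim\rH^1_\rig(a)\ge r$.
\end{proof}

\begin{secnumber}\label{Bessel}
Let $G$ be a split almost simple group, and let $M$ be the connection of Frenkel and Gross \cite{FG} in the adjoint representation. It is regular at $0$, and its irregularity at $\infty$ is the rank of $G$. Xu and Zhu (\cite{XZ} \S~4.4, \S~4.5) showed that, for every $p$ and for a suitable algebraic normalization, it has a Frobenius structure and the same $p$-adic irregularities. Corollary \ref{Gm} thus gives the Boyarsky principle for these connections at every prime, including the primes that divide the order of the Weyl group.
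\end{secnumber}

\appendix
\section{De Rham and rigid cohomology at primes of good reduction}\label{appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\begin{secnumber}\label{setting appendix}
Suppose that $\pi\in R$. Let $\overline{X}$ be smooth and projective over $R$. Let $D=\sum D_j$ be a relative strict normal crossing divisor which is the support of an effective ample divisor $H$, and let $X=\overline{X}-D=\Spec(A)$. Let $f:\overline{X}\to\mathbb{P}^1_R$ be a morphism with polar divisor $P=\sum e_jD_j$, where each $e_j$ is zero or prime to $p$. Let $g_i$ be units on $X$, and define $L_j$, $\cE$ and $M$ as in \ref{setting sums}.

\'Etale locally on $\overline{X}$, there are coordinates in which $D_j=\{x_j=0\}$, and in which either $f$ is regular or $t=1/f$ equals $\prod x_j^{e_j}$. Indeed, a unit has an $e_j$-th root \'etale locally when $p\nmid e_j$.
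\end{secnumber}

\begin{prop}\label{comparison}
\textnormal{(i)} Every $\cH^i_\cE$ is finitely generated over $S_\cE$.

\textnormal{(ii)} For every non-resonant $a\in\ZZ_{(p)}^n$, the map $\spe_a$ is bijective in all degrees.
\end{prop}

We filter by pole order as in \cite{Yu}, and bound the torsion that appears, as is done for constant coefficients in \cite{AKR}. For a divisor $Z$ supported on $D$, let $\cC(Z)$ be the complex of \'etale sheaves with terms
\[
\cC(Z)^i=\Omega^i_{\overline{X}/R}(\log D)(Z+iP)
\]
and differential $\nabla_a$. We set $\cC_N=\cC(NH)$.

\begin{lemma}\label{torsion bound}
Let $1\le N'\le N$. If $a$ is non-resonant, the cohomology sheaves of $\cC_N/\cC_{N'}$ are killed by $p^{c_N}$, where $c_N=O(\log(2+N))$. After tensoring with $S_\cE$ and replacing $\nabla_a$ by $\nabla_s$, this complex is acyclic.
\end{lemma}
\begin{proof}
We raise the multiplicity of one component at a time. It is enough to treat the $R$-flat complexes $\cQ(Z)=\cC(Z+mD_j)/\cC(Z)$, where $Z$ is effective and all multiplicities are $O(N)$. In local coordinates, let $\xi=x_j\partial_{x_j}$. The contraction $\iota_\xi$ maps $\cC(Z)^i$ to $\cC(Z+P)^{i-1}$, and
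\[
\cL:=\nabla_a\iota_\xi+\iota_\xi\nabla_a=\vartheta+\pi\,\xi(f),\qquad\vartheta=\xi+\sum_ia_i\frac{\xi(g_i)}{g_i} .
\]
Here $\vartheta$ acts on coefficients in the standard basis of logarithmic forms.

The series $\sum_lT^l\binom{\vartheta}{l}$ acts as the substitution $x_j\mapsto x_j(1+T)$, followed by multiplication by $\prod_i\bigl(g_i(x_j(1+T))/g_i\bigr)^{a_i}$. Both operations are integral. Hence $\varphi(\vartheta)$ preserves every $\cC(Z)^i$, for any $\varphi\in\QQ_p[z]$ with $\varphi(\ZZ_p)\subset\ZZ_p$. If $e_j=0$, the same holds for $\varphi(\cL)$. Indeed, either $\xi(f)=0$, or $f$ is regular and the extra factor $\exp\bigl(\pi(f(x_j(1+T))-f)\bigr)$ is integral, because $\pi^l/l!\in R$.

(a) The case $e_j>0$. The morphism $\cL:\cQ(Z)\to\cQ(Z+P)$ is homotopic to zero. We have
\[
\cL=-\frac{\pi e_j}{t}\Bigl(1-\frac{t\vartheta}{\pi e_j}\Bigr),\qquad
\Bigl(\frac{t\vartheta}{\pi e_j}\Bigr)^l=\frac{l!}{\pi^l}\,t^l\binom{\vartheta/e_j+l-1}{l}.
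\]
Now $t^m$ kills $\cQ(Z)$, and $|l!/\pi^l|\le pl$ for $l\ge1$. So $\cL$ is invertible over $K$, and $p^c\cL^{-1}$ is integral for some $c=O(\log(2+m))$ which is independent of $Z$. Thus $p^c$ kills the cohomology of $\cQ(Z)$.

(b) The case $e_j=0$. Here $\cL$ is an endomorphism of $\cQ(Z)$. On the graded pieces for the pole order along $D_j$, it acts by the scalars
\[
\beta_l=L_j(a)-\ord_{D_j}(Z)-l\qquad(1\le l\le m).
\]
These are non-zero, and $p^c/\beta_l\in\ZZ_p$ for some $c=O(\log(2+N))$. As the $\beta_l$ are consecutive, the Newton interpolation polynomial $\varphi$ with $\varphi(\beta_l)=p^c/\beta_l$ satisfies $\varphi(\ZZ_p)\subset\ZZ_p$. So $\varphi(\cL)$ is an endomorphism of $\cQ(Z)$, and $\cL\,\varphi(\cL)=p^c$.

The composite of $\cL$ with the natural map $\cQ(Z)\to\cQ(Z+P)$ is homotopic to zero. Hence $p^c$ times this natural map is zero on cohomology. Its cone is quasi-isomorphic to the cone of
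\[
\cC(Z+P)/\cC(Z)\to\cC(Z+mD_j+P)/\cC(Z+mD_j),
\]
whose cohomology is killed by a fixed power of $p$, by (a). This proves the first assertion.

Over $S_\cE$, the elements $\pi$ and $L_j(s)-\ord_{D_j}(Z)-l$ that occur above are units. So $\cL$ is invertible in both cases, and the same argument gives acyclicity.
\end{proof}

\begin{secnumber}
\textit{Proof of proposition \ref{comparison}.} The union of the $\cC_N$ is the direct image of $\Omega^\bullet_X$. By lemma \ref{torsion bound}, $\cH^i_\cE$ is the hypercohomology of $\cC_1\otimes S_\cE$ on the projective scheme $\overline{X}$. This gives (i).

Choose $N_0$ such that the terms of $\cC_N$ have no higher cohomology for $N\ge N_0$, and set $C_N=\Gamma(\overline{X},\cC_N)$. For $N\geq N_0$, the terms of $C_{N+1}/C_N$ are free over $R$. The complex $\overline{C}_N=C_N/C_{N_0}$ is therefore a direct summand, as a graded module, of $\overline{C}=\Omega_A^\bullet/C_{N_0}$. We give $\overline{C}\otimes K$ the norm with unit ball $\overline{C}$. By lemma \ref{torsion bound}, every closed $z\in\overline{C}_N\otimes K$ has a primitive in $\overline{C}_N\otimes K$ of norm at most $(2+N)^C|z|$. In particular $\overline{C}\otimes K$ is acyclic.

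The graded module $\bigoplus_NC_N$ is finitely generated over the finitely generated $R$-algebra $\bigoplus_N\Gamma(\overline{X},\mathscr{O}(NH))$. So the filtration by the $C_N$ and the filtration by degree bound each other linearly. It follows that $\overline{C}^\dagger=(\Omega^\bullet_{A^\dagger}/C_{N_0})\otimes K$ consists of the limits of sequences $z_N\in\overline{C}_N\otimes K$ which converge exponentially fast.

Let $z=\lim z_N$ be closed in $\overline{C}^\dagger$. Then $\nabla_az_N$ is exponentially small. Subtracting a small primitive of it from $z_N$, we may assume that each $z_N$ is closed. The differences $z_{N+1}-z_N$ then have exponentially small primitives in $\overline{C}_{N+1}\otimes K$. As $z_{N_0}=0$, their sum is a primitive of $z$ in $\overline{C}^\dagger$.

Thus $\overline{C}^\dagger$ is acyclic too. Both $\rH^i_\dR(a)$ and $\rH^i_\rig(a)$ are computed by $C_{N_0}\otimes K$, which proves (ii). \hfill$\square$
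\end{secnumber}

\end{document}
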